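# Exact Truthfulness for Every Information Measure in Multi-Task Peer Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-task peer prediction aims to pay agents for the information their reports share, without knowledge of their signal distribution. With a fixed number of tasks, known detail-free mechanisms either are approximately truthful or pay special polynomials such as the squared determinant, which can be exponentially small in the number $n$ of signals. The exact ones rule out profitable joint deviations only when each report depends on a single task.

We remove both limitations. For every continuous measure that obeys the data processing inequality, we construct a minimal, detail-free mechanism with bounded payments. Truthful reporting is exactly a best-paid profile, for every signal distribution and among all maps from signal vectors to report vectors. Truthful agents receive the chosen measure to within $O(\epsilon)$ at every distribution that is $\tau$-far from singular. For small $\tau$, the mechanism uses $\tilde O(n^6/(\epsilon^2\tau^2))$ tasks, and the exponent of $\tau$ is optimal. Together with a recent impossibility theorem of Kong, this determines, up to uniform approximation, all payoffs that exactly truthful mechanisms can offer.

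## 1. Introduction

Peer prediction pays people for answers that nobody can check, by comparing their answers with those of a peer. Typical participants are students grading a batch of essays and workers labeling a folder of images. Each answers many similar questions, and the designer knows little about how their opinions are related.

Shnayder, Agarwal, Frongillo and Parkes [2016] formulated the goal of *informed truthfulness*: honest reporting should be a best-paid strategy profile, and ignoring the tasks should pay strictly less. Their Correlated Agreement (CA) mechanism achieves this when the designer knows which signals are positively correlated. Its detail-free version achieves it up to an additive error. Kong and Schoenebeck [2019] identified a general principle, which is to pay a measure of dependence that garbling cannot increase. Two obstacles arise in applying it to a fixed number of tasks.

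(a) *Exactness has restricted what can be paid.* Estimates of Shannon information, or of the CA payoff, are biased, and agents can exploit the bias. The Determinant Mutual Information (DMI) mechanism [Kong 2020] is unbiased. Within a fixed payment range, however, its expected payment can be exponentially small in $n$ for agents who agree 90% of the time, however many tasks are used.

(b) *The guarantees restrict what agents can do.* The data processing inequality covers *consistent* strategies, which apply one random rule to each task independently. It does not cover a student who reads every essay and then grades on a curve.

We overcome both obstacles with one construction. As in Shnayder et al. [2016], each agent receives the tasks in a private random order. We prove the following.

- **Every information measure can be paid with exact incentives** (Theorem 5.2). In our *Gated Information* mechanism, no profile of arbitrary strategies earns more than truth-telling, at any signal distribution. With bounded payments and polynomially many tasks, truthful agents receive approximately the measure of the designer's choice, except near singular distributions.
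- **The same mechanism is robust without any distributional assumption.** For every fixed pair of signal vectors, the gain from misreporting can be made $e^{-\Omega(\sqrt m)}$ with $m$ tasks.
- **The attainable payoffs are characterized** (Theorem 5.7). Their uniform limits are the information measures that vanish on singular distributions, whether or not strategies are assumed consistent.
- **Two natural strengthenings are impossible** (Theorems 5.8 and 5.9). The factor $\tau^{-2}$ in the number of tasks is necessary. No mechanism with nontrivial incentives makes truth-telling exactly dominant against arbitrary strategies.

The construction starts from a smoothed empirical score on which deviations gain only an exponentially small amount. We multiply it by a *gate* made of ratios of determinants. The gate barely changes any payment, but it forces every expected gain to carry a factor of the squared determinant of the signal distribution. A small multiple of the DMI payment then outweighs the gain at all distributions simultaneously.

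### 1.1 Related Work

Peer prediction originates with Miller et al. [2005], and strongly truthful multi-task mechanisms with Dasgupta and Ghosh [2013]. Schoenebeck and Yu [2021] learn scoring functions and obtain approximate strong truthfulness. Zheng et al. [2021] study which classes of distributions permit strict truthfulness.

Kong [2022] constructs polynomial measures beyond DMI and uses them to approximate threshold payments, under consistent strategies. Aznag et al. [2026] classify the binary measures that are estimable from at most five tasks, and give estimators that use an unbounded random number of tasks. Kong [2026] proves that every polynomial information measure is divisible by the squared determinant. Our main theorem is a quantitative converse to that result.

Two papers are closest on arbitrary strategies. Zhang and Schoenebeck [2023] introduced them, along with the term *omni-truthful*. Their informed-truthful mechanism needs information about the distribution, and its detail-free version is approximate. Frongillo [2026] shows that under DMI, truth-telling is a best response among all strategies when the peer is consistent. He also shows that dominance and informed truthfulness fail when agents can coordinate on task indices. Lemma 4.1 extends his Cauchy–Binet argument to two arbitrary strategies under private orders.

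Several other ingredients have precedents. Combining an approximately truthful mechanism with a small strictly truthful one appears in Nissim et al. [2012]. Dughmi et al. [2017] use unbiased simulation to obtain exact incentives. Xu et al. [2019] use the log-determinant as a noise-robust objective. Our smoothing is a variant of the Moreau [1965] envelope.

## 2. Model

Two agents share $m$ tasks. Signals take values in $[n]=\{1,\dots,n\}$, with $n\ge2$. The signal vectors are $x,y\in[n]^m$, and the pairs $(x_t,y_t)$ are i.i.d. from an unknown $P\in\mathcal P$. Here $\mathcal P$ is the set of nonnegative $n\times n$ matrices with entries summing to one.

Matrix norms are entrywise, so $\|Y\|_1\le n\|Y\|_2$. Row-stochastic $n\times n$ matrices $F,G$ *garble* $P$ into $F^\top PG$. They satisfy $\|F^\top YG\|_1\le\|Y\|_1$ for every real $Y$.

**Definition 2.1 (Information measure).** An *information measure* is a continuous $I:\mathcal P\to[0,1]$ that vanishes on product distributions and satisfies $I(F^\top PG)\le I(P)$ for all $P,F,G$.

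Shannon mutual information divided by $\log n$ is one example. Another is the truthful CA payoff $\frac12\|\Delta\|_1$, where $\Delta$ is $P$ minus the product of its marginals.

**Definition 2.2 (Margin).** The *margin* $\gamma(P)$ is the $\ell_1$ distance from $P$ to the set of singular real matrices. It is at least the smallest singular value of $P$.

Each agent sees her signals in her own uniformly random order, independently of the other agent's order, and has no other way to identify tasks. A *strategy* is any randomized map from this list to a list of $m$ reports. It is *uninformed* if the output distribution does not depend on the input.

The mechanism restores the common order, obtains report vectors $r,s\in[n]^m$, and pays each agent $K(r,s)$. We write $E_P(f,g)$ for the expected payment under strategies $f,g$, and $\Phi(P)$ for the truthful expected payment.

Let $\theta(x,r)$ be the minimum, over permutations $\pi$ of $[n]$, of the fraction of tasks with $r_t\ne\pi(x_t)$. We call $r$ a *relabeling* of $x$ if $\theta(x,r)=0$. The *histogram* $k$ of $x$ counts the occurrences $k_a$ of each signal $a$. It is *rich* if every $k_a\ge2$.

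**Definition 2.3 (Strongly omni-truthful).** A mechanism is *strongly omni-truthful* if the following hold for every $P\in\mathcal P$.

- **(S1)** $E_P(f,g)\le\Phi(P)$ for all strategies $f,g$.
- **(S2)** $E_P(f,g)=0$ if $f$ or $g$ is uninformed.
- **(S3)** If $P$ is nonsingular, equality in (S1) requires each agent to report a relabeling almost surely whenever her histogram is rich.

Such a mechanism has a truthful equilibrium. It has $\Phi(P)>0$ at every nonsingular $P$, so it is informed-truthful there. Truth-telling is also a best response to every consistent peer, since a peer who uses $G$ on each task acts as a truthful peer under $PG$. Section 5.4 shows that both exceptions in (S3) are unavoidable.

A *plan* for a histogram $k$ is a nonnegative integer matrix $A$ with row sums $k_a$. To execute it, the agent chooses $r$ uniformly among the vectors that have exactly $A_{ab}$ tasks with signal $a$ and report $b$. The *matrix of the plan* is $F_{ab}=A_{ab}/k_a$, with $F_{aa}=1$ on empty rows.

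**Lemma 2.4.** Every strategy is equivalent to drawing a plan, from a distribution that depends only on the agent's histogram, and executing it. Given $x,y$, the two agents do so independently.

*Proof.* Averaging over the private order makes $\Pr(r\mid x)$ invariant under simultaneous permutations of the coordinates of $x$ and $r$. The orbits of pairs $(x,r)$ correspond to the plans. Independence follows from that of the orders and the agents' randomness. ∎

## 3. Garblings and Empirical Distributions

**Lemma 3.1.** The margin is 1-Lipschitz in $\|\cdot\|_1$, and $\gamma(F^\top PG)\le\gamma(P)$. If $P$ is nonsingular, then $|\det P|\ge(\gamma(P)/n)^n$, and every partial derivative of $\log|\det|$ at $P$ is at most $1/\gamma(P)$ in absolute value.

*Proof.* Distance to a set is 1-Lipschitz. Garbling contracts distances and maps singular matrices to singular matrices. Adding $t$ to entry $(a,b)$ multiplies $\det P$ by $1+t(P^{-1})_{ba}$, so $|(P^{-1})_{ba}|\le1/\gamma(P)$. These entries are the partial derivatives, and they give $|\det P^{-1}|\le n!/\gamma(P)^n$. ∎

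We measure the distance of a stochastic matrix from the permutations by

$$\omega(F)=\min_\pi\max_a\,(1-F_{a\pi(a)}).$$

If $F$ is the matrix of the plan that produced $r$, then $\theta(x,r)\le\omega(F)$.

**Lemma 3.2.** $|\det F|\le\operatorname{per}F\le1-\omega(F)/3$.

*Proof.* The first inequality is immediate. The permanent $p$ is the probability that independent draws, one from each row, are distinct. Let $\pi(a)$ index a largest entry of row $a$. Conditioning on the other draws shows $F_{a\pi(a)}\ge p$. If $\pi$ is a permutation, then $\omega(F)\le1-p$. Otherwise two draws collide with probability at least $p^2$, so $p\le1-p^2$ and $p<2/3$. ∎

A *block* is a set of tasks.

**Lemma 3.3.** Let $Q$ be the empirical distribution of the pairs on a block $B$. Then

$$\Pr(\|Q-\mathbb EQ\|_2\ge t)\le2\exp\left(-\frac{t^2|B|^2}{16j}\right)$$

in each of these cases.

(a) The pairs are drawn i.i.d., or without replacement from a fixed list, and $j=|B|$.

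(b) First coordinates are drawn without replacement from a fixed list, second coordinates are then drawn independently through a fixed channel, and $j=2|B|$.

(c) Signals and plans are fixed, the pairs are the reports, and $j=m(\omega(F)+\omega(G))$, where $F,G$ are the matrices of the plans. If $j=0$, then $Q$ is deterministic.

In case (c), $\mathbb EQ=F^\top ZG$, where $Z$ is the empirical distribution of the signals on $B$.

*Proof.* We use Theorem 3.5 of Pinelis [1994]: if a Hilbert-space martingale starts at zero and its increments have norms at most $c_i$, then its norm reaches $t$ with probability at most $2\exp(-t^2/(2\sum_i c_i^2))$.

In each case $Q$ is generated by at most $j$ successive random choices. In case (c), first rename the reports so that the permutations attaining $\omega(F)$ and $\omega(G)$ are identities. Then select the misreported tasks one at a time, uniformly among the unselected tasks with the appropriate signal.

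Fix the earlier choices and two values of the next one. Couple the continuations by keeping later independent draws equal wherever their laws agree, and by exchanging the two candidate items in later draws without replacement. The outcomes differ in at most two pairs. The Doob martingale of $Q$ therefore has increments of norm at most $2\sqrt2/|B|$.

The formula for the mean holds because $r_t$ and $s_t$ are independent, with laws given by row $x_t$ of $F$ and row $y_t$ of $G$. ∎

## 4. The Determinant Mechanism

Fix disjoint blocks $B,B'$ of size $q\ge n$, and let $Q,Q'$ be the empirical distributions of the reports on them. Up to scaling, the DMI mechanism pays $D=\det Q\det Q'$.

For a set $T$ of $n$ tasks, let $\chi(r_T)$ be the sign of $(r_t)_{t\in T}$ if this list is a permutation of $[n]$, and zero otherwise. For $n$-subsets $T\subseteq B$ and $T'\subseteq B'$, put

$$\sigma=\chi(r_T)\chi(r_{T'})\chi(s_T)\chi(s_{T'}).$$

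Let $\Pr^*$ and $\mathbb E^*$ refer to a *planted* experiment. Both agents have signals $(1,\dots,n)$ on $T$ and again on $T'$. The other signal pairs are i.i.d. from $P$, and the agents follow their strategies as usual. In this experiment both histograms are always rich, and their joint law does not depend on $T,T'$.

**Lemma 4.1.** Let $w$ be any function of the two signal histograms and the reports outside $B\cup B'$. For all strategies,

$$\mathbb E[Dw]=\nu\det(P)^2\,\operatorname*{avg}_{T,T'}\mathbb E^*[\sigma w],\qquad \nu=\left(\frac{n!\binom qn}{q^n}\right)^2\le1. \tag{1}$$

If $w$ depends only on the reports outside $B\cup B'$ and one strategy is uninformed, then $\mathbb E[Dw]=0$.

*Proof.* Cauchy–Binet gives $\det Q=q^{-n}\sum_T\chi(r_T)\chi(s_T)$, so $D=q^{-2n}\sum_{T,T'}\sigma$. Fix $T,T'$ and let $\Psi(x,y)=\mathbb E[\sigma w\mid x,y]$.

Permute the entries of $x$ within $T$, leaving $y$ fixed. By Lemma 2.4, this permutes the law of $r$ in the same way. It changes neither the histograms nor the reports outside $T$, and $s$ is conditionally independent of $r$. Thus $\Psi$ is antisymmetric in $x_T$. The same holds separately for $x_{T'}$, $y_T$ and $y_{T'}$.

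It follows that $\Psi(x,y)$ equals $\chi(x_T)\chi(y_T)\chi(x_{T'})\chi(y_{T'})$ times its value with the planted signals on $T\cup T'$. Now (1) follows from independence across tasks and $\mathbb E[\chi(x_T)\chi(y_T)]=n!\det P$.

For the last claim, suppose agent 1 is uninformed. Then $\Psi$ is independent of $x$ and antisymmetric in $x_T$, so it is zero. ∎

Let $\mathcal D$ be the event that at least one agent's report vector is not a relabeling of her signals.

**Theorem 4.2.** With private orders, DMI is strongly omni-truthful. Moreover,

$$\mathbb E[D(x,y)]-\mathbb E[D(r,s)]\ge\frac{\nu}{3m}\det(P)^2\,{\Pr}^*(\mathcal D). \tag{2}$$

*Proof.* Apply (1) with $w=1$. Truthful reports give $\sigma=1$ in the planted experiment, and always $|\sigma|\le1$.

Condition on the signals and the plans, and suppose that agent 1 does not report a relabeling. Her plan has $\omega(F)\ge1/m$. The tasks in $T$ have distinct signals, so her reports on them are independent draws from the rows of $F$. Hence $\sigma\ne0$ with probability at most $\operatorname{per}F\le1-1/(3m)$. The same applies to agent 2, which proves (2) and (S1).

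If $P$ is nonsingular, every rich histogram has positive planted probability, so (2) gives (S3). Lemma 4.1 gives (S2). ∎

### 4.1 Discussion: The size of determinant payments

Suppose that with probability $\alpha$ the agents see the same uniformly random signal, and otherwise they see independent uniform signals. This distribution $P_\alpha$ has margin at least $\alpha/n$ and CA payoff $\alpha(1-1/n)$.

On the other hand, $\det(P_\alpha)^2=\alpha^{2n-2}\det(P_1)^2$. A mechanism that never pays more than 1, and whose expected payment is proportional to $\det(P)^2$, therefore pays at most $\alpha^{2n-2}$ in expectation at $P_\alpha$. For $\alpha=0.9$ and $n=100$ this is below $10^{-9}$. Additional tasks do not help.

## 5. Handling General Information Measures

### 5.1 The Gated Information Mechanism

Fix an information measure $I$ and numbers $0<\eta\le\epsilon\le1/2$. Choose $\tau\in(0,1/n]$ small enough that

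$$\|P-P'\|_1\le\tau\quad\Longrightarrow\quad|I(P)-I(P')|\le\epsilon. \tag{3}$$

For the CA payoff, $\tau\le2\epsilon/3$ suffices. Set

$$\lambda=2n\log\frac{4n}{\tau},\qquad c=\frac\epsilon\lambda,\qquad d=\left\lceil\lambda+\log\frac{400m}{\eta}\right\rceil,\qquad\delta=e^{-d}.$$

Then $d\ge\lambda>11$. By Lemma 3.1,

$$\gamma(P)\ge\tau/4\quad\Longrightarrow\quad\det(P)^2\ge e^{-\lambda}. \tag{4}$$

For a sufficiently large absolute constant $C$, we require

$$m\ge C\left(\frac{nd\lambda}{\epsilon\tau}\right)^2. \tag{5}$$

This holds for all $m$ above a threshold $\tilde O(n^6/(\epsilon^2\tau^2))$, where $\tilde O$ hides powers of $\log(n/(\tau\eta))$.

We build the score in three steps. With $L=5d/\tau$ and $M=48n^2L^2/c$, define on $\mathcal P$

$$J(P)=\epsilon+\min_{P'\in\mathcal P}\Big\{I(P')+\frac\epsilon\tau\|P-P'\|_1\Big\},$$

$$\psi(P)=\max\Big\{-d,\ \log J(P)+c\log|\det P|-\frac{4(d+1)}{\tau}\Big(\frac{3\tau}4-\gamma(P)\Big)_+\Big\},$$

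$$\log h(Z)=\min_{P\in\mathcal P,\ Y\in\mathbb R^{n\times n}}\Big\{\psi(P)+2L\|Z-P-Y\|_1+M\|Y\|_2^2\Big\}.$$

The first step makes $I$ positive and Lipschitz. The second penalizes every garbling other than a permutation, and suppresses the score near singular matrices. The third ensures that mean-zero noise can raise the score only to second order.

**Definition 5.1 (Gated Information mechanism).**

1. Consider a partition of the tasks into blocks $B_1,\dots,B_{2d}$ of size $q=\lfloor m/(4d)\rfloor$ and a remaining block $B_0$, so that $|B_0|\ge m/2$.
2. Let $Q_i$ be the empirical distribution of the reports on $B_i$. Put $D_i=\det Q_{2i-1}\det Q_{2i}$.
3. Define the *gate* by $\Gamma=0$ if $\gamma(Q_0)\le\tau/2$, and otherwise by
$$\Gamma=1-\prod_{i=1}^d\left(1-\frac{D_i}{\det(Q_0)^2}\right).$$
4. The payment $K$ is the average of $h(Q_0)\Gamma+\eta D_1$ over all such partitions.

The score, the gate and each $D_i$ are invariant under relabeling either agent's reports.

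**Theorem 5.2 (Main theorem).** Under (3) and (5), the Gated Information mechanism has the following properties.

(i) It is strongly omni-truthful.

(ii) All payments lie in $[-\eta,1+2\epsilon]$, and $\Phi(P)\le I(P)+3\epsilon$ for every $P$. If $\gamma(P)\ge\tau$, then $|\Phi(P)-I(P)|\le3\epsilon$, and $|K(x,y)-I(P)|\le3\epsilon$ with probability at least $1-\eta$.

(iii) For every fixed $x,y\in[n]^m$ and all strategies,

$$\mathbb E[K(r,s)\mid x,y]\le\Big(1-\frac{c\bar\theta}{8}\Big)K(x,y)+\eta,\qquad\bar\theta=\mathbb E[\theta(x,r)+\theta(y,s)\mid x,y].$$

Part (i) involves no error term and no assumption on the margin. Adding $\eta$ to every payment makes all payments nonnegative without changing incentives.

### 5.2 Accuracy and Distribution-Free Incentives

**Lemma 5.3.** For $Z\in\mathcal P$, we have $0<h(Z)\le I(Z)+\epsilon$. If $\gamma(Z)\le\tau/2$, then $h(Z)\le\delta$. If $\gamma(Z)\ge3\tau/4$, then $h(Z)\ge I(Z)-\epsilon$.

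*Proof.* Applying (3) along a segment gives $|I(P)-I(P')|\le\epsilon+(\epsilon/\tau)\|P-P'\|_1$. Hence $I\le J\le I+\epsilon$. Also $J\ge\epsilon$ and $J$ is $(\epsilon/\tau)$-Lipschitz, so $\log J$ is $(1/\tau)$-Lipschitz.

Where $\gamma\le\tau/2$, we have $\psi=-d$. Elsewhere, Lemma 3.1 bounds the local Lipschitz constant of $\psi$ by $(1+2c+4(d+1))/\tau\le L$. Thus $\psi$ is $L$-Lipschitz on $\mathcal P$ in $\|\cdot\|_1$.

Let $(P,Y)$ attain the minimum defining $h(Z)$, and put $V=Z-P-Y$. The candidate $(Z,0)$ gives

$$\log h(Z)\le\psi(Z)\le\psi(P)+L\|V\|_1+L\|Y\|_1.$$

Rearranging, $L\|V\|_1+M\|Y\|_2^2\le L\|Y\|_1\le nL\|Y\|_2$. Therefore $\|Y\|_2\le nL/M$, and

$$L\|V\|_1+M\|Y\|_2^2\le L\|Y\|_1\le n^2L^2/M=c/48. \tag{6}$$

It follows that $\psi(Z)-c/48\le\log h(Z)\le\psi(Z)$. This proves the first two claims, since $e^\psi\le J$. If $\gamma(Z)\ge3\tau/4$, then (4) gives $h(Z)\ge J(Z)e^{-\epsilon/2-c/48}\ge I(Z)-\epsilon$. ∎

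Misreporting garbles the empirical distribution on average, and it also adds noise. The next lemma shows that the loss from the garbling exceeds the gain from the noise, even for a single misreported task, unless the score is already negligible.

**Lemma 5.4.** Fix a partition, signal vectors, and plans with matrices $F,G$. Let $\omega=\omega(F)+\omega(G)$, and let $Z$ be the empirical distribution of the signals on $B_0$. Then

$$\mathbb E\,h(Q_0)\le\max\{2\delta,\ e^{-c\omega/6}h(Z)\}.$$

*Proof.* The case $\omega=0$ is relabeling invariance, so assume $\omega>0$. Rename the reports so that the permutations attaining $\omega(F)$ and $\omega(G)$ are identities. For every matrix $Y$,

$$\|F^\top YG-Y\|_1\le\sum_{a,b}2(1-F_{aa}G_{bb})|Y_{ab}|\le2\omega\|Y\|_1.$$

Garbling cannot increase $J$, as one sees by garbling the minimizing $P'$ too. Lemmas 3.1 and 3.2 then give

$$\psi(F^\top PG)\le\max\{-d,\ \psi(P)-c\omega/3\}.$$

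Write $Q_0=F^\top ZG+X$, so that $\mathbb EX=0$. Take $P,Y,V$ as in (6), and use the candidate $(F^\top PG,\,Y+X)$ in the definition of $h(Q_0)$. Its residual is $F^\top VG+(F^\top YG-Y)$, whose $\ell_1$ norm is at most $\|V\|_1+2\omega\|Y\|_1$. With $z=2M\langle Y,X\rangle$ and $u=M\|X\|_2^2$, inequality (6) yields

$$\log h(Q_0)\le\max\Big\{-d+\frac c{24},\ \log h(Z)-\frac{c\omega}3\Big\}+\frac{c\omega}{12}+z+u. \tag{7}$$

By (6), $z^2\le4M\|Y\|_2^2\,u\le u$. Since $e^t\le t+e^{t^2}$ for all real $t$,

$$e^{z+u}\le\tfrac12(e^{2z}+e^{2u})\le z+e^{4u}.$$

Lemma 3.3(c) gives $\Pr(4u\ge t)\le2e^{-t/v}$ with $v=256M\omega/m$. By (5), $M/m\le1200c/C$, so $v\le c\omega/48<1/2$ for large $C$. Since $\mathbb Ez=0$, integrating the tail gives

$$\mathbb Ee^{z+u}\le\mathbb Ee^{4u}\le1+\frac{2v}{1-v}\le e^{c\omega/12}.$$

Exponentiate (7), take expectations, and use $e^{c/24+c\omega/6}\le2$. ∎

Put $R=(2e^\lambda)^d$. We apply Lemma 3.3 below to blocks of size at least $q$, and use case (c) only for $B_0$. In each application $j\le4|B|$, so

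$$\Pr\Big(\|Q-\mathbb EQ\|_1\ge\frac\tau{64}\Big)\le2\exp\Big(-\frac{\tau^2q}{2^{18}n^2}\Big)\le\frac{\delta}{8dR}. \tag{8}$$

The last inequality holds for large $C$, because $q\ge m/(8d)\ge Cn^2d\lambda^2/(8\tau^2)$ while $\log(16dR/\delta)=O(d\lambda)$.

Let $H(r,s)$ and $U(r,s)$ be the averages over partitions of $h(Q_0)$ and $h(Q_0)\Gamma$, respectively.

**Lemma 5.5.** For all report vectors, $|U-H|\le3\delta$ and $|K-H|\le\eta/8$.

*Proof.* Draw a uniformly random partition. We bound $h(Q_0)|\Gamma-1|$ in three cases.

If $\gamma(Q_0)\le\tau/2$, it is at most $\delta$ by Lemma 5.3.

Suppose $\gamma(Q_0)>\tau/2$ and all of $Q_0,\dots,Q_{2d}$ are within $\tau/64$ of the empirical distribution of all reports. The segment from $Q_0$ to $Q_i$ has length at most $\tau/32$ and margin at least $\tau/4$ throughout. Along it the determinant keeps its sign, and $\log|\det|$ changes by at most $1/8$. Thus $|1-D_i/\det(Q_0)^2|\le e^{1/4}-1<1/e$, and $h(Q_0)|\Gamma-1|\le2\delta$.

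The remaining partitions have probability at most $(2d+1)\delta/(8dR)$ by (8). On them, (4) gives $h(Q_0)|\Gamma-1|\le2R$, so they contribute at most $\delta$.

This proves the first bound. For the second, $|\det Q|$ is at most the product of the row sums of $Q$, which is at most $1/4$. Hence $|\eta D_1|\le\eta/16$, and also $3\delta\le\eta/16$. ∎

*Proof of Theorem 5.2(ii) and (iii).* The payment range follows from $0<H\le1+\epsilon$ and Lemma 5.5.

By (8), with probability at least $1-\delta$ the empirical distribution of all signals is within $\tau/64$ of $P$. On that event, truthful reports satisfy $\|Q_0-P\|_1\le\tau/32$ for all but a $\delta$ fraction of partitions. Lemmas 5.3 and 5.5 and (3) then give

$$K(x,y)\le I(P)+2\epsilon+2\delta+\eta/8,$$

and the matching lower bound when $\gamma(P)\ge\tau$. The exceptional event adds at most $3\delta$ to the error in expectation. This proves (ii).

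For (iii), condition on the plans and let $\theta=\theta(x,r)+\theta(y,s)\le\omega$. Averaging Lemma 5.4 over partitions, and using $e^{-c\theta/6}\le1-c\theta/8$, gives

$$\mathbb E[H(r,s)\mid x,y,\text{plans}]\le(1-c\theta/8)H(x,y)+2\delta. \tag{9}$$

Apply Lemma 5.5 on both sides and average over the plans. ∎

### 5.3 Exact Truthfulness

We must now remove the additive error, including at distributions whose determinant is arbitrarily small. The gate telescopes:

$$h(Q_0)\Gamma=\sum_{i=1}^dD_iw_i,\qquad w_i=\frac{h(Q_0)}{\det(Q_0)^2}\prod_{i'<i}\Big(1-\frac{D_{i'}}{\det(Q_0)^2}\Big), \tag{10}$$

where $w_i=0$ if $\gamma(Q_0)\le\tau/2$. The weight $w_i$ does not involve the two blocks of $D_i$, so Lemma 4.1 applies to each term. By (4),

$$|w_i|\le R\cdot\mathbf 1[\gamma(Q_0)>\tau/2].$$

An agent might deviate only at very rare histograms, so we bound the gain one histogram at a time. Write $\Pr(k)$ and $\Pr^*(k)$ for the ordinary and planted probabilities that $x$ has histogram $k$.

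**Lemma 5.6.** Let $P$ be nonsingular and let $k$ be rich. Let $\mathcal E$ be an event that is determined by the two signal histograms and on which $x$ has histogram $k$. For all strategies,

$$\mathbb E\big[\mathbf 1_{\mathcal E}\,(U(r,s)-U(x,y))\big]\le16\,\delta e^\lambda\det(P)^2\,{\Pr}^*(k).$$

The same statement holds with the agents exchanged.

*Proof.* Let $p_a>0$ be the row sums of $P$. Rescale the rows of $P$ to have sums $(k_a-2)/(m-2n)$, and call the result $P^k\in\mathcal P$.

*Case 1: $\gamma(P^k)\ge\tau/4$.* By (9) and Lemma 5.5, the left side is at most $8\delta\Pr(k)$. Comparing multinomial probabilities,

$$\det(P)^2\frac{\Pr^*(k)}{\Pr(k)}=\det(P)^2\,\frac{(m-2n)!}{m!}\prod_a\frac{k_a(k_a-1)}{p_a^2}\ge\det(P^k)^2\Big(1-\frac{2n}m\Big)^{2n}.$$

This is at least $e^{-\lambda}/2$, by (4) and $m\ge8n^2$. The claim follows.

*Case 2: $\gamma(P^k)<\tau/4$.* Fix a partition, and consider a planted experiment with $T,T'$ outside $B_0$, conditioned on the histogram $k$. The empirical signal distribution $Z$ on $B_0$ is generated as in Lemma 3.3(b) and has mean $P^k$.

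Apply (8) first to $Z$, and then to $Q_0$ given the signals and plans. Except with probability $\delta/(4dR)$, both $\|Z-P^k\|_1$ and $\|Q_0-F^\top ZG\|_1$ are at most $\tau/64$. In that case Lemma 3.1 gives

$$\gamma(Q_0)\le\gamma(Z)+\tau/64\le\gamma(P^k)+\tau/32<\tau/2,$$

so every $w_i$ vanishes. Hence $\mathbb E^*[\mathbf 1_{\mathcal E}|w_i|]\le\delta\Pr^*(k)/(4d)$.

Apply (1) with $w=\mathbf 1_{\mathcal E}w_i$, sum over $i$, and average over partitions. This gives

$$\big|\mathbb E[\mathbf 1_{\mathcal E}\,U(r,s)]\big|\le\tfrac\delta4\det(P)^2\,{\Pr}^*(k).$$

The bound also holds for truthful strategies, and subtracting proves the claim. For agent 2, rescale columns instead of rows. ∎

*Proof of Theorem 5.2(i).* By (10) and Lemma 4.1, the expected payment is zero if either agent is uninformed or if $P$ is singular. Assume therefore that $P$ is nonsingular. We show that

$$\Phi(P)-E_P(f,g)\ge\frac{\eta}{12m}\det(P)^2\,{\Pr}^*(\mathcal D). \tag{11}$$

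Both sides are affine in each agent's strategy. By Lemma 2.4, we may assume that each agent's plan is a deterministic function of her histogram.

Consider the expected gain in $U$. Histogram pairs that are not both rich contribute zero by (1) and (10), since their planted probability is zero. Pairs at which both agents report relabelings also contribute zero.

Split the remaining pairs into events of two kinds. There is one event for each rich histogram at which agent 1 does not relabel. Among the pairs left over, there is one event for each rich histogram at which agent 2 does not relabel. For each agent, the planted probabilities of these histograms sum to at most $\Pr^*(\mathcal D)$. Lemma 5.6 and $\delta e^\lambda\le\eta/(400m)$ give

$$\mathbb E[U(r,s)-U(x,y)]\le32\,\delta e^\lambda\det(P)^2\,{\Pr}^*(\mathcal D)\le\frac\eta{12m}\det(P)^2\,{\Pr}^*(\mathcal D).$$

Since $q\ge2n^2$, we have $\nu\ge1/2$. By (2), the term $\eta D_1$ loses at least $\frac{\eta}{6m}\det(P)^2\Pr^*(\mathcal D)$. This proves (11). Properties (S1) and (S3) follow as in Theorem 4.2. ∎

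### 5.4 The Limits of Exact Truthfulness

We use Theorem B of Kong [2026] for square alphabets: *if a polynomial $\Phi$ on $\mathcal P$ vanishes on product distributions and satisfies $\Phi(F^\top P)\le\Phi(P)$ for all $P$ and all stochastic $F$, then $\Phi(P)$ is $\det(P)^2$ times a polynomial on $\mathcal P$.*

Call a mechanism *consistently truthful* if (S1) and (S2) hold for every $P$ and all consistent strategies. Its function $\Phi$ is a polynomial, and consistent strategies $F,G$ earn $\Phi(F^\top PG)$. Kong's theorem therefore applies.

This accounts for the exceptions in (S3). At singular distributions, truth-telling must earn zero. Moreover, when $\Phi$ is written as a homogeneous polynomial of degree $m$, every monomial has degree at least two in each row. Truth-telling therefore earns zero conditional on any histogram that is not rich, just as a constant report does.

**Theorem 5.7 (Characterization).** For a function $I:\mathcal P\to[0,1]$, the following are equivalent.

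(a) $I$ is a uniform limit of truthful expected payments of strongly omni-truthful mechanisms.

(b) $I$ is a uniform limit of truthful expected payments of consistently truthful mechanisms.

(c) $I$ is an information measure that vanishes on all singular distributions.

*Proof.* Clearly (a) implies (b). Kong's theorem shows that (b) implies (c), because the properties in (c) pass to uniform limits.

Given (c) and $\epsilon>0$, compactness lets us choose $\tau$ so that (3) holds and $I\le\epsilon$ wherever $\gamma<\tau$. Theorem 5.2 gives $|\Phi-I|\le3\epsilon$ where $\gamma\ge\tau$. Elsewhere the same bound follows from $0\le\Phi\le I+3\epsilon$. ∎

For $n\ge3$, both Shannon information and the CA payoff are positive at some singular distributions. For such measures, the dependence of Theorem 5.2 on $\tau$ is optimal up to logarithmic factors.

**Theorem 5.8.** Fix an information measure $I$ that is positive at some singular distribution, and a sufficiently small $\epsilon>0$. Suppose a consistently truthful mechanism has payments in $[-2,2]$ and satisfies $|\Phi-I|\le3\epsilon$ wherever $\gamma\ge\tau$. Then $m=\Omega(\tau^{-2})$ as $\tau\to0$.

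*Proof.* Take a singular $Q$ with $I(Q)>0$. After a slight garbling, we may assume that its entries are positive. Choose $P'\in\mathcal P$ so that the induced map from $\ker Q$ to $\mathbb R^n/\operatorname{im}Q$ is invertible. A generic choice has this property.

Let $P_t=(Q+tP')/(1+t)$. Taking a Schur complement gives $\|P_t^{-1}\|_2=O(1/t)$, so $\gamma(P_t)\ge\tau$ for some $t=O(\tau)$. For small $\epsilon$ and $\tau$, we then have $\Phi(P_t)\ge I(Q)/2$, whereas $\Phi(Q)=0$.

Since $\mathrm{KL}(P_t\|Q)=O(t^2)$, Pinsker's inequality bounds $\Phi(P_t)-\Phi(Q)$ by $O(t\sqrt m)$. The result follows. ∎

Treating the peer's reports as her signals in Theorem 5.2(iii) shows that truth-telling is within $2\eta$ of a best response to every strategy. This error cannot be zero.

**Theorem 5.9.** Fix $P$ with positive row sums, and any mechanism, possibly designed with knowledge of $P$. If truth-telling is a best response for agent 1 to every strategy of agent 2, then agent 1's expected payment does not depend on her own strategy.

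*Proof.* Let $g_0$ report a uniformly random vector. Against $g_0$, each list of reports earns agent 1 an amount that does not depend on her signals. Every list is her truthful one with positive probability, so these amounts are all equal.

Fix a strategy $f$, and let $\ell(g)$ be her loss against $g$ from using $f$ instead of truth-telling. Then $\ell$ is affine and nonnegative, and $\ell(g_0)=0$. For every strategy $g$, there is a strategy $g'$ with $g_0=n^{-m}g+(1-n^{-m})g'$. Hence $\ell(g)=0$. ∎

Private orders cannot be dropped either. With a common order, the agents could ignore their signals and submit a pair $(r,s)$ that maximizes $K$.

### 5.5 Agent Heterogeneity and Effort

Nothing above requires $P$ to be symmetric. When many agents share a batch, each can be paid the average of $K$ over her peers, and Theorem 5.2 applies to each pair with its own distribution. Since (S1) holds for every $P$, it also holds when agents are uncertain about $P$ and learn about it from their own signals.

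Allowing arbitrary strategies also lets us treat an agent who works on only some tasks.

**Corollary 5.10.** Suppose $\gamma(P)\ge\tau$ and $I(P)\ge6\epsilon$. Against a truthful peer, an agent who decides in advance not to observe $j$ of her signals loses at least $c\epsilon\tau j/(8m)-2\eta$ in expectation.

*Proof.* Choose at least $j/3$ disjoint pairs of tasks $(t,t')$ with $t$ unobserved. The signal $x_t$ is independent of $(x_{t'},r)$, and every row sum of $P$ is at least $\gamma(P)\ge\tau$. So with probability at least $\tau$, exactly one of $x_t=x_{t'}$ and $r_t=r_{t'}$ holds. This forces an error under every relabeling, so $\mathbb E\,\theta(x,r)\ge\tau j/(3m)$.

By Theorem 5.2(ii), $K(x,y)\ge3\epsilon$ except with probability $\eta$, and always $K\ge-\eta$. Now take expectations in Theorem 5.2(iii). ∎

With $\eta=c\epsilon\tau/(32m)$, each skipped task costs at least $c\epsilon\tau/(16m)$. After rescaling, a per-task budget of $O(1/(c\epsilon\tau))$ times the cost of observing a signal deters all such skipping.

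## 6. Conclusion

Any continuous information measure can be paid, to any desired accuracy away from singular distributions, by a detail-free mechanism with bounded payments. Truth-telling is exactly a best-paid profile among all strategies, and polynomially many tasks suffice. Vanishing on singular distributions is thus the only obstruction to approximating such a measure with exact incentives, and assuming consistent strategies does not enlarge what can be approximated.

The exponent of $n$ and the constants in our bound are large. We also make no claim about running time, since the payment involves a minimization and an average over partitions. Two open problems are to find the optimal dependence on $n$ and to obtain the same guarantees with efficiently computable payments.
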